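\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\inte}{int}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}

\title[Borromean barbells and 4-manifolds with 1-handles]{Borromean barbells and the mapping class groups of 4-manifolds with 1-handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M=(S^1\times D^3)\natural\hat M$, where either $\pi_2(\hat M)\otimes\bQ=0$ or $\hat M=I\times Y$. We give a short proof that the diffeomorphisms supported in $S^1\times D^3$ generate a subgroup of infinite rank in the smooth and topological mapping class groups of $M$. This recovers two theorems of Lin--Xie--Zhang and removes a hypothesis from the first. The proof rests on one cup product relation in a configuration space, and it does not assume the known case $M=S^1\times D^3$.
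\end{abstract}

\maketitle

\section{Introduction}

For a compact smooth manifold $M$, write $\Diff(M,\partial)$ and $\Homeo(M,\partial)$ for the groups of diffeomorphisms and of homeomorphisms that fix a neighborhood of $\partial M$ pointwise. They carry the $C^\infty$ and the compact open topology respectively. When $S^1\times D^3$ is a submanifold of a $4$--manifold $M$, extending by the identity gives homomorphisms
\[
\pi_0\Diff(S^1\times D^3,\partial)\to\pi_0\Diff(M,\partial)\to\pi_0\Homeo(M,\partial).
\]
The first group is abelian, since any two of its elements can be given disjoint supports by shrinking the $D^3$ factor. Budney--Gabai and, independently, Watanabe showed that it is large.

\begin{Theorem}[\cite{BG19,Wat20}]\label{thm_BG}
The group $\pi_0\Diff(S^1\times D^3,\partial)$ has infinite rank.
\end{Theorem}

Lin, Xie and Zhang \cite{LXZ25} extended this theorem to many boundary connected sums $(S^1\times D^3)\natural\hat M$. The purpose of this paper is to give a short proof of their main theorem, in the following stronger form.

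\begin{Theorem}\label{thm_main}
Let $\hat M$ be a compact connected smooth $4$--manifold with non-empty boundary such that $\pi_2(\hat M)\otimes\bQ=0$. Let $M=(S^1\times D^3)\natural\hat M$, with the sum taken at any point of $\partial\hat M$. Then $\pi_0\Diff(S^1\times D^3,\partial)$ has image of infinite rank in $\pi_0\Homeo(M,\partial)$, and hence also in $\pi_0\Diff(M,\partial)$.
\end{Theorem}

\begin{remark}
The statement for $\Diff$ is proved in \cite[Theorem 1.2]{LXZ25} under a second hypothesis: each element of $\pi_1(\hat M)$ can be represented disjointly from a nonzero multiple of each element of $\pi_3(\hat M)$ or $\pi_4(\hat M)$, with distinct base points on the boundary. As observed there, the image is central, so the center of $\pi_0\Diff(M,\partial)$ has infinite rank.
\end{remark}

\begin{Example}
Taking $\hat M=D^4$ gives Theorem \ref{thm_BG} and its topological version \cite{BG25}. Neither result is used in our proof.
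\end{Example}

\begin{Example}
Theorem \ref{thm_main} applies when $\hat M$ is $S^1\times S^3$ with an open ball removed. The second hypothesis of \cite{LXZ25} fails here, because the two factors have intersection number one.
\end{Example}

The same argument gives the other theorem of Lin--Xie--Zhang, in which $\pi_2(\hat M)$ need not vanish.

\begin{Theorem}[\cite{LXZ25}]\label{thm_product}
Let $M=(S^1\times D^3)\natural(I\times Y)$, where $I=[0,1]$ and $Y$ is a compact connected $3$--manifold with $\partial Y\neq\emptyset$. Then $\pi_0\Diff(S^1\times D^3,\partial)$ has image of infinite rank in $\pi_0\Homeo(M,\partial)$.
\end{Theorem}

We briefly recall the earlier proofs. Budney and Gabai sweep out the ball $\{0\}\times D^3$ by arcs, so that a diffeomorphism determines a $2$--parameter family of arcs. They detect this family by an invariant $W_3$ from embedding calculus, with values in a quotient of the rational $\pi_5$ of a compactified configuration space, and they compute $W_3$ for certain barbell diffeomorphisms. Watanabe instead evaluates a twisted configuration space integral on $\Theta$--graph surgeries. Lin, Xie and Zhang take the Budney--Gabai computation as input. They determine $\pi_3$, $\pi_4$ and $\pi_5$ of the compactified configuration spaces of $M$ rationally, together with the action of $\pi_1(M)$, and then control two differentials in a Bousfield--Kan spectral sequence. For further computations of $W_3$ in $1$--handlebodies, see \cite{Niu25}.

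Our argument has three steps. First, we lift to the universal cover $U$ of $M$ and retain only the deck transformation $t$ given by the $1$--handle. Scanning then takes values in $\pi_2$ of the space of loops in $U$ that miss their translates by powers of $t$, and $\pi_1(\hat M)$ plays no further role. Second, since $H_1(U;\bQ)=H_2(U;\bQ)=0$, Arnold's relation \cite{Arn69} holds in the space of three distinct points of $U$. After gluing two copies of this space together, we obtain numerical invariants $h_k$ as functional cup products in the sense of Steenrod \cite{Ste49}. Third, we build a barbell from Borromean rings, so that its bar crosses $\{0\}\times D^3$ an odd number of times and each crossing contributes $\pm1$ to $h_k$. No compactifications, spectral sequences or homotopy groups of configuration spaces appear. Apart from textbook topology, we quote only one basic property of the model barbell diffeomorphism (Lemma \ref{lem_barbell}).

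Several of the ingredients are borrowed. Scanning and barbells are from \cite{BG19}, and $h_k$ is modeled on a component of $W_3$. The idea of letting points collide within one sheet of a cover is from \cite[Section 4]{BG25}. The restriction to a cyclic group of deck transformations is used for negatively curved manifolds in \cite{BG25,Niu26}. The factored form of Arnold's relation underlies the linking numbers of \cite{BCSS05}, \cite{BG25} and \cite[Section 7]{LXZ25}. Triple linking numbers were described through configuration spaces by Koschorke \cite{Ko97}. Our examples are suggested by the Borromean rings in Watanabe's surgeries, whose relation to barbells is studied in \cite{BG19,Kos25}.

All manifolds are smooth, with corners rounded where necessary. Homology and cohomology have coefficients in $\bQ$.

\section{The scanning map $\cS$}\label{sec_scan}

This section defines a version of the scanning map and states the proposition from which both theorems follow.

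\subsection{The space of admissible loops}
Let $X=S^1\times D^3$ with $S^1=\bR/\bZ$, let $\widetilde X=\bR\times D^3$, and let $t$ be the unit translation of $\widetilde X$. We regard $\Delta=\{0\}\times D^3$ as a subset of both $X$ and $\widetilde X$, and fix a base point $*\in\partial\Delta$. Boundary connected sums with $X$ are taken along a $3$--ball $B_0\subset\partial X$ that misses $\Delta$ and the circle $S^1\times\{*\}$.

Let $W$ be a connected $4$--manifold, possibly non-compact, with a chosen $3$--ball in its boundary. Attach a copy of $W$ to $\widetilde X$ along each lift of $B_0$. This gives an infinite cyclic cover
\[
U=U_W=\widetilde X\cup\bigcup_{n\in\bZ}t^nW
\]
of $X\natural W$, whose deck group is generated by $t$.

\begin{Definition}
A subset $C\subset U$ is \emph{admissible} if $C\cap t^nC=\emptyset$ for all $n\ne0$. A map to $U$ is admissible if its image is. Let $E(U)\subset\Omega U$ be the space of admissible loops based at $*$, with the constant loop as base point. Define $E(\widetilde X)\subset E(U)$ in the same way.
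\end{Definition}

An admissible based map $\varphi:A\to U$ induces a homomorphism
\[
\varphi_*:\pi_3(A)=\pi_2(\Omega A)\to\pi_2E(U).
\]

\subsection{The map $\cS$}
Let $\partial\Delta\subset\Delta_0\subset\Delta$, and let $g$ be a homeomorphism of $U$ that commutes with $t$ and fixes $\Delta_0$ pointwise. Both $\Delta$ and $g(\Delta)$ are admissible. An element of $\pi_3(\Delta,\Delta_0)=\pi_2(\Omega\Delta,\Omega\Delta_0)$ is represented by a square $v:I^2\to\Omega\Delta$ with one side in $\Omega\Delta_0$ and the other three at the base point. Gluing $g\circ v$ to the mirror image of $v$ along the first side defines a homomorphism
\[
d_g:\pi_3(\Delta,\Delta_0)\to\pi_2E(U),
\]
which is natural in $\Delta_0$. Fix a generator $[\Delta]$ of $\pi_3(\Delta,\partial\Delta)$. The class $d_g[\Delta]$ depends only on $g|_\Delta$, and it is constant along isotopies through such homeomorphisms $g$.

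The construction applies equally to $\widetilde X$. For $f\in\Diff(X,\partial)$, let $\tilde f$ be the lift to $\widetilde X$ that fixes $*$, and set $\cS(f)=d_{\tilde f}[\Delta]$.

\begin{Lemma}\label{lem_hom}
The map $\cS:\pi_0\Diff(X,\partial)\to\pi_2E(\widetilde X)$ is a homomorphism.
\end{Lemma}

\begin{proof}
Inserting a cancelling pair of copies of $\tilde f\circ v$ shows that $\cS(ff')=\tilde f_*\cS(f')+\cS(f)$. For $0<s\le1$, let $\rho_s:\widetilde X\to\widetilde X$ scale the factor $D^3$ by $s$ towards $*$. These maps are injective, fix $*$ and commute with $t$. So they act on $\pi_2E(\widetilde X)$, and they act trivially because $\rho_1$ is the identity. For small $s$ we have $\tilde f\rho_s=\rho_s$. Hence $\tilde f_*$ is the identity.
\end{proof}

We also write $\cS(f)$ for the image of this class in $\pi_2E(U)$.

\begin{Proposition}\label{prop_main}
There are diffeomorphisms $f_2,f_4,f_6,\ldots\in\Diff(X,\partial)$ with the following property. If $W$ is orientable and $H_1(W)=H_2(W)=0$, then the classes $\cS(f_k)$ are linearly independent in $\pi_2E(U_W)$.
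\end{Proposition}

Sections \ref{sec_conf}--\ref{sec_barbell} prove this proposition. In those sections $W$ satisfies its hypotheses, and $U=U_W$ is oriented.

\section{Cohomology of the configuration spaces}\label{sec_conf}

\subsection{Arnold's relation}
Let $C_n(U)\subset U^n$ be the space of $n$--tuples of distinct points. An open subset of $U^n$ is a topological manifold with boundary, so it is homotopy equivalent to its interior. We pass to interiors without comment when using tubular neighborhoods.

The reduced homology of $U$ is $\bigoplus_n\widetilde H_*(t^nW)$, which is concentrated in degree $3$. Let $O\subset U^2$ be the complement of finitely many of the disjoint graphs $\{x=t^ny\}$. By the Thom isomorphism, $H^j(U^2,O)$ is a sum of copies of $H^{j-4}(U)$, so it vanishes unless $j=4$ or $7$. Therefore
\begin{equation}\label{eqn_O}
H^5(O)=0,\qquad\text{and}\qquad H^6(U^2)\to H^6(O)\ \text{ is injective.}
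\end{equation}
For $O=C_2(U)$ we also get an exact sequence
\[
0\to H^3(U^2)\to H^3(C_2(U))\to\bQ\to0,
\]
where the map to $\bQ$ is evaluation on a small $3$--sphere linking the diagonal. By the K\"unneth formula, there is thus a unique class $\omega\in H^3(C_2(U))$ that takes the value $1$ on this sphere and vanishes on the two axes $\{x=*\}$ and $\{y=*\}$. We denote pullbacks of $\omega$ by substitution. For example, $\omega(x,t^nx)\in H^3(U)$ is the pullback under $x\mapsto(x,t^nx)$.

\begin{Lemma}\label{lem_omega}
The class $\omega$ satisfies:
\begin{enumerate}
\item $\omega(t^n*,x)=0$ and $\omega(x,t^n*)=0$ for all $n$;
\item $\omega(y,x)=\omega(x,y)=\omega(tx,ty)$;
\item $\omega(x,t^nx)=0$ for all $n\neq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) holds because $t^n*$ is joined to $*$ by a path in $\partial U$. Part (2) follows from (1) and the uniqueness of $\omega$, since $t$ and the antipodal map of $S^3$ preserve orientation.

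For (3), it suffices to restrict to each $t^mW$. There the map $x\mapsto(x,t^nx)$ factors through $t^mW\times t^{m+n}W\subset C_2(U)$. The group $H_3$ of this product is spanned by cycles on which one coordinate is constant. That coordinate can be moved to $*$ without meeting the copy of $W$ that contains the other. So $\omega$ vanishes on these cycles.
\end{proof}

Write $\omega_{ij}=\omega(x_i,x_j)\in H^3(C_3(U))$.

\begin{Lemma}\label{lem_arnold}
We have $(\omega_{12}-\omega_{13})(\omega_{23}-\omega_{13})=0$ in $H^6(C_3(U))$.
\end{Lemma}

\begin{proof}
Call the product $\eta$. Since classes of odd degree anticommute, $\eta$ restricts to zero on any subspace where two of $\omega_{12},\omega_{13},\omega_{23}$ are equal.

Let $G=U^3\setminus\{x_1=x_2=x_3\}$. The complement of $C_3(U)$ in $G$ consists of three disjoint closed submanifolds $\{x_i=x_j\}$. Choose disjoint tubular neighborhoods of them. If $m$ is the third index, then $\omega_{im}$ and $\omega_{jm}$ are defined on the whole neighborhood of $\{x_i=x_j\}$. They are equal there, because they agree on its core. So $\eta$ vanishes on the three punctured neighborhoods, and it extends to $G$ by Mayer--Vietoris. As $U^3\setminus G$ has codimension $8$, it extends further to a class $\bar\eta\in H^6(U^3)$.

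On $C_3(U)\cap\{x_i=*\}\simeq C_2(U)$, two of the three classes vanish, and hence so does $\eta$. By \eqref{eqn_O}, $\bar\eta$ vanishes on the entire slice $\{x_i=*\}\cong U^2$. The three slices generate $H_6(U^3)$ by the K\"unneth formula. Thus $\bar\eta=0$.
\end{proof}

\subsection{Gluing two configuration spaces}
For a space $A$, let $T(A)$ be obtained from two copies $A^3_+$ and $A^3_-$ of $A^3$ by the identifications
\begin{equation}\label{eqn_glue}
(x,x,y)_+=(x,y,y)_-,\qquad (x,y,y)_+=(x,x,y)_-.
\end{equation}
These preserve the first and the last coordinate. If $A$ is based, define
\[
F'(A)=\{x_1=*\}_+\cup\{x_3=*\}_-,\qquad F''(A)=\{x_3=*\}_+\cup\{x_1=*\}_-,
\]
and $F(A)=F'(A)\cup F''(A)$. Based maps and based homotopies induce maps and homotopies of the triads $(T(A);F'(A),F''(A))$.

Fix an even integer $k\ge2$, and define homeomorphisms $\iota_\pm:U^3_\pm\to U^3$ by
\[
\iota_+(x_1,x_2,x_3)=(x_1,tx_2,t^{k+1}x_3),\qquad
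\iota_-(x_1,x_2,x_3)=(x_1,t^kx_2,t^{k+1}x_3).
\]
Let $Z_\pm=\iota_\pm^{-1}C_3(U)$. The point $(x,x,y)_+$ lies in $Z_+$ exactly when $x\neq t^ky,\,t^{k+1}y$, and this is also the condition for $(x,y,y)_-$ to lie in $Z_-$. For the second identification in \eqref{eqn_glue}, the common condition is $x\ne ty,\,t^{k+1}y$. So $Z=Z_+\cup Z_-$ is an open subset of $T(U)$. Let $F',F'',F$ be its intersections with $F'(U),F''(U),F(U)$. A triangulation of $U$ makes $Z$ a polyhedron. The subspaces of $Z$ used below are closed subpolyhedra, so Mayer--Vietoris applies to them.

\begin{Proposition}\label{prop_classes}
There are classes $\alpha\in H^3(Z,F')$ and $\beta\in H^3(Z,F'')$ such that
\[
\alpha|_{Z_+}=\iota_+^*(\omega_{12}-\omega_{13}),\qquad
\beta|_{Z_+}=\iota_+^*(\omega_{23}-\omega_{13}),
\]
and $\alpha\beta=0$ in $H^6(Z,F)$.
\end{Proposition}

\begin{proof}
On $Z_-$ we prescribe the same two classes in the opposite order:
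\[
\alpha|_{Z_-}=\iota_-^*(\omega_{23}-\omega_{13}),\qquad
\beta|_{Z_-}=\iota_-^*(\omega_{12}-\omega_{13}).
\]
The intersection $Z_+\cap Z_-$ is a union of two spaces of the form $O$, which meet in the copy $\{(x,x,x)\}$ of $U$. Put $\theta_n=\omega(x,t^ny)$. By Lemma \ref{lem_omega}, the triple $(\omega_{12},\omega_{23},\omega_{13})$ pulls back to the two pieces as follows:
\[
\begin{array}{c|cc}
&\text{under }\iota_+&\text{under }\iota_-\\ \hline
(x,x,y)_+=(x,y,y)_-&(0,\theta_k,\theta_{k+1})&(\theta_k,0,\theta_{k+1})\\
(x,y,y)_+=(x,x,y)_-&(\theta_1,0,\theta_{k+1})&(0,\theta_1,\theta_{k+1})
\end{array}
\]
So the prescriptions agree on each piece. Since $H^2(U)=0$, they agree on $Z_+\cap Z_-$, and hence they extend to classes $\alpha,\beta$ on $Z$.

The space $F$ is the union of the four faces $Z_\pm\cap\{x_1=*\}$ and $Z_\pm\cap\{x_3=*\}$, each homotopy equivalent to $C_2(U)$. The two faces forming $F'$ meet only at $(*,*,*)$, and $\alpha$ vanishes on both by Lemma \ref{lem_omega}(1). So $\alpha$ lifts to $H^3(Z,F')$. Likewise $\beta$ lifts to $H^3(Z,F'')$. Fix such lifts.

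By Lemma \ref{lem_arnold}, the product $\alpha\beta$ maps to zero under
\[
H^6(Z,F)\to H^6(Z)\to H^6(Z_+)\oplus H^6(Z_-).
\]
It remains to show that $H^5(F)=H^5(Z_+\cap Z_-)=0$, for then both arrows are injective. A union of two subpolyhedra with $H^5=0$, whose intersection has $H^4=0$, again has $H^5=0$. By \eqref{eqn_O}, this settles $Z_+\cap Z_-$. For $F$ we apply it three times. The two faces with $x_1=*$ meet in the points $(*,*,y)_+$ and $(*,y,y)_+$. The two faces with $x_3=*$ meet in the points $(y,y,*)_+$ and $(y,*,*)_+$. The two resulting unions meet in the points $(*,y,*)_\pm$. Each of these intersections is homotopy equivalent to $U\vee U$, and so has $H^4=0$.
\end{proof}

\section{An invariant from a functional cup product}\label{sec_invariant}

\subsection{The homomorphism $h_k$}
Choose singular cocycles $a$ and $b$ that represent $\alpha$ and $\beta$ and vanish on $F'$ and $F''$ respectively. By excision, the cochains that vanish on both $F'$ and $F''$ compute $H^*(Z,F)$. So we may fix such a cochain $c$ with $\delta c=a\cup b$.

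Let $K$ be a polyhedron with subpolyhedra $K'$ and $K''$. Let $g:(K;K',K'')\to(Z;F',F'')$ be a map with $g^*\alpha=0$ in $H^3(K,K')$ and $g^*\beta=0$ in $H^3(K,K'')$. Choose a cochain $\xi$ that vanishes on $K'$ and satisfies $\delta\xi=g^*a$. Define
\[
\mu(g)=[\,g^*c-\xi\cup g^*b\,]\in H^5(K,K'\cup K'').
\]
Another choice of $\xi$ changes this class by a cup product with $g^*\beta=0$, so $\mu(g)$ is well defined. Consequently $\mu(g\circ p)=p^*\mu(g)$ for every map of triads $p$. Applying this to $K\times I$ shows that $\mu$ is invariant under homotopies of maps of triads. In particular, it vanishes on null-homotopic maps.

Let $J\subset T(I)$ be the union of the two tetrahedra $\{s_1\le s_2\le s_3\}_\pm$. They are glued along a disk made of two faces, so $J$ is a $3$--ball. Its boundary is the union of
\[
J'=J\cap\big(\{s_1=0\}_+\cup\{s_3=1\}_-\big)\quad\text{and}\quad
J''=J\cap\big(\{s_3=1\}_+\cup\{s_1=0\}_-\big).
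\]
Each of $J'$ and $J''$ consists of two triangles that meet exactly in the two vertices $(0,0,1)_+$ and $(0,1,1)_+$. So each is homotopy equivalent to a circle, and $H^*(J,J')$ and $H^*(J,J'')$ are concentrated in degree $2$.

A family of loops $z:N\to\Omega A$ defines a map of triads
\[
\hat z:N\times(J;J',J'')\to(T(A);F'(A),F''(A)),
\]
which sends $(y,(s_1,s_2,s_3)_\pm)$ to $(z_y(s_1),z_y(s_2),z_y(s_3))_\pm$. If $A=U$ and the loops are admissible, then $\hat z$ takes values in $Z$. If also $N$ is a simply connected polyhedron, then
\[
H^3(N\times J,N\times J')\cong H^1(N)=0,
\]
and similarly for $J''$. So we obtain a class
\[
\mu(\hat z)\in H^5(N\times J,N\times\partial J)\cong H^2(N),
\]
which is natural in $N$.

\begin{Definition}
For $z:S^2\to E(U)$, let $h_k(z)=\langle\mu(\hat z),[S^2\times J]\rangle$.
\end{Definition}

Naturality for $N=S^2\times I$ and $N=S^2\vee S^2$ shows that $h_k:\pi_2E(U)\to\bQ$ is a well-defined homomorphism.

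\subsection{Brunnian maps}
From now on, let
\[
A=L_1\vee L_2\vee L_3,\qquad L_1=S^2,\quad L_2=S^1,\quad L_3=S^2.
\]
Let $r_i:A\to A$ be the retraction that collapses $L_i$. Call an admissible based map $\varphi:A\to U$ \emph{Brunnian} if each $\varphi r_i$ is null-homotopic through admissible based maps. We now express $h_k\circ\varphi_*$ in terms of triple linking numbers.

The space $T(A)$ contains twelve closed $5$--manifolds
\[
P=(L_{\sigma(1)}\times L_{\sigma(2)}\times L_{\sigma(3)})_\pm,
\]
one for each sign and each permutation $\sigma$. Orient them arbitrarily. The subspace $T_0=\bigcup_iT(r_iA)$ consists of the triples that have no coordinate in at least one of the sets $L_i\setminus\{*\}$. It contains $F(A)$ and the glued locus, and $T(A)$ is obtained from it by attaching the top cells of the twelve manifolds $P$.

For $z\in\pi_3(A)=\pi_2(\Omega A)$, let $n_P(z)$ be the degree of $\hat z:S^2\times J\to T(A)$ over the top cell of $P$. An admissible $\varphi$ induces a map $T(\varphi):T(A)\to Z$. Regarding $P$ as the triad $(P;\emptyset,\emptyset)$, we put
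\[
\mu_P(\varphi)=\langle\mu(T(\varphi)|_P),[P]\rangle
\]
whenever this is defined.

\begin{Lemma}\label{lem_formula}
If $\varphi$ is Brunnian, then all the $\mu_P(\varphi)$ are defined, and
\[
h_k(\varphi_*z)=\sum_Pn_P(z)\,\mu_P(\varphi)\qquad\text{for all }z\in\pi_3(A).
\]
\end{Lemma}

\begin{proof}
Let $g=T(\varphi)$, and consider the chain map $\Pi=\prod_{i=1}^3(1-T(r_i)_*)$. Its factors commute, and the $i$th factor kills every chain in $T(r_iA)$. So $\Pi$ kills the image of
\begin{equation}\label{eqn_T0}
H_j(T_0,C)\to H_j(T(A),C),\qquad C=F'(A),\ F''(A)\text{ or }F(A).
\end{equation}
Each $g\circ T(r_i)$ is null-homotopic as a map of triads, so $g_*=g_*\Pi$ on these relative homology groups. For $j=3$ the map \eqref{eqn_T0} is onto, and therefore $g_*=0$ in this degree. Hence $g^*\alpha=0$ and $g^*\beta=0$, and $\mu(g)$ and the $\mu_P(\varphi)$ are defined.

In the same way, $T(r_i)^*\mu(g)=\mu(g\circ T(r_i))=0$. So $\mu(g)=\mu(g)\circ\Pi$ vanishes on $H_5(T_0,F(A))$, and it comes from a class in $H^5(T(A),T_0)$. By naturality, the value of that class on the top cell of $P$ is $\mu_P(\varphi)$. The formula follows on pulling back by $\hat z$.
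\end{proof}

Let $P_0=(L_1\times L_2\times L_3)_+$. Let $e_1,e_3\in\pi_2(A)$ be the classes of $L_1$ and $L_3$, and let $u$ be either generator of $\pi_1(A)$.

\begin{Lemma}\label{lem_degree}
If $z$ is one of the Whitehead products $[e_1,u\cdot e_3]$ and $[u\cdot e_1,e_3]$, then $n_{P_0}(z)=\pm1$.
\end{Lemma}

\begin{proof}
Represent $[e_1,u\cdot e_3]$ by the Whitehead map $(I^2\times I,\partial)\to(S^2\vee S^2,*)$ followed by $e_1\vee(u\cdot e_3)$. Here $u\cdot e_3$ sends a small disk onto $L_3$, a surrounding annulus radially around $L_2$, and the rest of the sphere to $*$. Let $K_i\subset I^2\times I$ be the preimage of a generic point of $L_i$. Then $K_1\cup K_3$ is a Hopf link, and $K_2$ bounds a thin tube around $K_3$. Put these in general position with respect to the projection to $I^2$.

The degree $n_{P_0}(z)$ is the signed count of the points $(y,s_1<s_2<s_3)$ with $(y,s_i)\in K_i$ for all $i$. Such a point consists of a crossing of $K_1$ under $K_3$, together with a point of $K_2$ on the vertical segment between the two strands. Up to an overall sign, its sign is the product of the signs of the crossing and of the intersection with $K_2$. Each such segment starts outside the tube and ends inside it, so it enters the tube algebraically once. Hence $\pm n_{P_0}(z)$ is the signed number of crossings of $K_1$ under $K_3$. This is their linking number, which is $\pm1$.

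For $[u\cdot e_1,e_3]$ the tube surrounds $K_1$, and each segment leaves it algebraically once.
\end{proof}

\section{The Borromean barbells}\label{sec_barbell}

\subsection{The diffeomorphisms}
The \emph{barbell} $\cB=(S^2\times D^2)\natural(S^2\times D^2)$ is a thickening of two $2$--spheres joined by an arc, called the bar. A \emph{mid-ball} is a $3$--ball cross-section of the thickened bar. We use the barbell diffeomorphism of Budney and Gabai through the following property. It is the case $i=j=2$, $n=4$ of \cite[Proposition 2.7 and the proof of Proposition 2.8]{BG25}, in the numbering of the arXiv version.

\begin{Lemma}[Budney--Gabai]\label{lem_barbell}
There is $\tau\in\Diff(\cB,\partial)$ with the following property. For a mid-ball $B$, the map $S^3\to\cB$ obtained by gluing $\tau|_B$ to the inclusion of $B$ along $\partial B$ represents, up to sign, the Whitehead product of the two spheres in $\pi_3(\cB)=\pi_3(S^2\vee S^2)$.
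\end{Lemma}

All mid-balls are isotopic, so the choice of $B$ does not matter.

Fix a $4$--ball $Q\subset\inte X\setminus\Delta$. Inside it, take two $2$--spheres $R_1,R_3$ that bound disjoint standard $3$--balls $D_1,D_3$. Take also an embedded circle $R_2\subset\inte Q\setminus(R_1\cup R_3)$ that represents the commutator of the meridians of $R_1$ and $R_3$. These are our Borromean rings. The circle $R_2$ is null-homotopic in $Q\setminus R_1$ and in $Q\setminus R_3$. So any two of the rings can be shrunk to points in $Q$ while staying disjoint.

Let $l\ge2$ be even. Choose an embedded arc $\gamma\subset\inte X$ from $R_1$ to $R_3$ such that:
\begin{enumerate}
\item $\gamma$ meets $D_1\cup D_3$ only at its ends, and it meets $R_2$ in one point;
\item $\gamma$ crosses $\Delta$ once before that point and $l$ times after it, always transversely and in the negative direction of $S^1$.
\end{enumerate}
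Let $V$ be a thin regular neighborhood of $\Gamma=R_1\cup R_2\cup R_3\cup\gamma$. It meets $\Delta$ in disjoint $3$--balls $B_1,\dots,B_{l+1}$. Insert into $\gamma$ one trip around $R_2$, and perturb the result near $R_2$ to an embedded arc $\gamma'\subset V$. Thicken $R_1\cup\gamma'\cup R_3$ to a barbell $\cB\subset V$ that agrees with $V$ away from $R_2$. Each $B_j$ is then a mid-ball of $\cB$.

\begin{Definition}
Let $f_l\in\Diff(X,\partial)$ be equal to $\tau$ on $\cB$ and to the identity elsewhere.
\end{Definition}

\subsection{Computation of $h_k(\cS(f_l))$}
Let $\lambda_j\subset\Delta$ be an arc from $*$ to the point $\gamma\cap B_j$ that meets $B_j$ in a radius and misses the other balls. Joining each $R_i$ to $*$ inside the tree $\gamma\cup\lambda_j$ gives a based homotopy equivalence $A\to\Gamma\cup\lambda_j\simeq V\cup\lambda_j$, under which $L_i$ corresponds to $R_i$. Since $R_2$ is null-homotopic in $X$, the set $V\cup\lambda_j$ lifts homeomorphically to an admissible subset of $\widetilde X$ containing $*$. Let
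\[
\varphi_j:A\to\widetilde X\subset U
\]
be the resulting admissible map.

\begin{Lemma}\label{lem_sum}
We have $\cS(f_l)=\sum_{j=1}^{l+1}\pm(\varphi_j)_*z_j$, where each $z_j$ is a Whitehead product as in Lemma \ref{lem_degree}.
\end{Lemma}

\begin{proof}
The lift $\tilde f_l$ fixes $\Delta_0=\Delta\setminus\bigcup_j\inte B_j$. This set is simply connected, so $\pi_3(\Delta,\Delta_0)\cong H_2(\Delta_0;\bZ)$. In this group $[\Delta]=\sum_j[B_j]$, where $B_j$ is based along $\lambda_j$. Thus $\cS(f_l)=\sum_jd_{\tilde f_l}[B_j]$.

The $j$th term is the image of the class in $\pi_3(V\cup\lambda_j)\cong\pi_3(A)$ obtained by gluing $\tau|_{B_j}$ to $B_j$. By Lemma \ref{lem_barbell}, this class is, up to sign, the Whitehead product of $R_1$ and $R_3$, joined to $B_j$ along the two parts of $\gamma'$. Exactly one of the two parts contains the trip around $R_2$.
\end{proof}

\begin{Lemma}\label{lem_brunnian}
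Each $\varphi_j$ is Brunnian.
\end{Lemma}

\begin{proof}
Let $\Theta$ be the lift of the tree $\gamma\cup\lambda_j$ at $*$. The image of $\varphi_jr_i$ lies in the union of $\Theta$ with the lifts of two of the rings.

Suppose these rings are $R_2$ and $R_m$, where $m=1$ or $3$. A null-homotopy of $R_2$ in $Q\setminus R_m$ lifts into a single lift of $Q$. By general position, we may assume that the lifted null-homotopy misses the $1$--complexes $t^n\Theta$ for $n\neq0$. Its union with $\Theta$ and the lift of $R_m$ is then admissible. So we can deform $\varphi_jr_i$, through admissible based maps, until it is constant on $L_2$.

In every case we are left with a map into the lift of $D_1\cup\gamma\cup\lambda_j\cup D_3$, which is contractible and admissible.
\end{proof}

\begin{Lemma}\label{lem_triple}
Let $k,l\ge2$ be even, where $k$ is the parameter in the definition of $Z$. Then $\mu_P(\varphi_j)=\pm1$ if $k=l$ and $P=P_0$, and $\mu_P(\varphi_j)=0$ otherwise.
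\end{Lemma}

\begin{proof}
Identify $Z_\pm$ with $C_3(U)$ by $\iota_\pm$. Then $T(\varphi_j)|_P$ is a product of three maps into disjoint translates of the lift of $\Gamma\cup\lambda_j$. After a free homotopy of each factor within its translate, it is the product of the inclusions of certain lifts of $R_{\sigma(1)},R_{\sigma(2)},R_{\sigma(3)}$. Suppose these do not all lie in the same lift of $Q$. Then each lift of $Q$ contains at most two of them, so they can be shrunk disjointly to points, and $\mu_P(\varphi_j)=0$.

In the lift of $\Gamma$, the rings $R_1,R_2,R_3$ lie in $\widetilde Q$, $t^{-1}\widetilde Q$, $t^{-1-l}\widetilde Q$ respectively, for some lift $\widetilde Q$ of $Q$. The maps $\iota_+$ and $\iota_-$ translate the three factors by the increasing amounts $(0,1,k+1)$ and $(0,k,k+1)$. So the three rings land in one lift of $Q$ exactly when $\sigma$ is the identity and the amounts are $(0,1,l+1)$. As $k\neq1$, this means that $P=P_0$ and $k=l$.

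It remains to evaluate $\mu$ on $R_1\times R_2\times R_3\subset C_3(\widetilde Q)$. By the choice of $R_2$, its inclusion extends to a map of a once-punctured torus $\Sigma$ into $\widetilde Q\setminus(R_1\cup R_3)$, which sends a symplectic basis of curves to the two meridians. Let $m_1,m_3\in H^1(\Sigma)$ be the dual basis, and let $v_i\in H^2(R_i)$ be the orientation class for $i=1,3$. We obtain a map
\[
g:K=R_1\times\Sigma\times R_3\to C_3(\widetilde Q)\subset Z_+ .
\]
On $C_2(\widetilde Q)\simeq S^3$ the class $\omega$ is the standard generator, so it evaluates on a product of disjoint cycles as their linking number. Also $H^3(R_1\times R_3)=0$, so $g^*\omega_{13}=0$. Hence
\[
g^*\alpha=g^*\omega_{12}=\pm v_1m_1,\qquad g^*\beta=g^*\omega_{23}=\pm m_3v_3.
\]
Choose $\xi$ on $\partial K$ with $\delta\xi=g^*a|_{\partial K}$, and extend it to a cochain on $K$. Then
\[
\langle g^*c-\xi\cup g^*b,[\partial K]\rangle=\langle(g^*a-\delta\xi)\cup g^*b,[K,\partial K]\rangle .
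\]
The left side is $\pm\mu_{P_0}(\varphi_j)$. The cocycle $g^*a-\delta\xi$ represents the preimage of $g^*\alpha$ under the isomorphism $H^3(K,\partial K)\to H^3(K)$. So the right side is $\pm$ the intersection pairing of $m_1$ and $m_3$ on $\Sigma$, which is $\pm1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_main}]
By Lemmas \ref{lem_formula}, \ref{lem_sum} and \ref{lem_brunnian},
\[
h_k(\cS(f_l))=\sum_{j=1}^{l+1}\pm\sum_Pn_P(z_j)\,\mu_P(\varphi_j).
\]
If $k\ne l$, this is zero by Lemma \ref{lem_triple}. If $k=l$, then by Lemmas \ref{lem_degree} and \ref{lem_triple} it is a sum of $l+1$ terms equal to $\pm1$. Since $l$ is even, the sum is odd and hence nonzero. So the classes $\cS(f_l)$ are linearly independent.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

Let $M=X\natural\hat M$, for the moment with no condition on $\pi_2(\hat M)$. The universal cover of $M$ consists of copies of $\widetilde X$ and of the universal cover of $\hat M$, glued along $3$--balls in the pattern of a tree. Fix one copy of $\widetilde X$, and let $W$ be the branch attached to it along one lift of $B_0$. Then the universal cover of $M$ is $U_W$. The manifold $W$ is simply connected, and hence orientable. By Mayer--Vietoris and the Hurewicz theorem, $H_2(W)$ is a direct sum of copies of $\pi_2(\hat M)\otimes\bQ$.

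\begin{Lemma}\label{lem_trivial}
If $f\in\Diff(X,\partial)$ has trivial image in $\pi_0\Homeo(M,\partial)$, then $\cS(f)=0$ in $\pi_2E(U_W)$.
\end{Lemma}

\begin{proof}
Take a path in $\Homeo(M,\partial)$ from the identity to the extension of $f$. Lift it to an isotopy $g_s$ of $U_W$ that starts at the identity. By uniqueness of lifts, each $g_s$ commutes with $t$ and fixes $\partial\Delta$. In particular $g_1$ fixes $*$, so it restricts to $\tilde f$ on $\widetilde X$. Therefore $\cS(f)=d_{g_1}[\Delta]=d_{g_0}[\Delta]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose that a finite product $\prod_kf_k^{n_k}$ is trivial in $\pi_0\Homeo(M,\partial)$. By Lemmas \ref{lem_hom} and \ref{lem_trivial}, $\sum_kn_k\cS(f_k)=0$ in $\pi_2E(U_W)$. Since $\pi_2(\hat M)\otimes\bQ=0$, we have $H_1(W)=H_2(W)=0$. By Proposition \ref{prop_main}, every $n_k$ is zero. So the $f_k$ generate a free abelian group of infinite rank in $\pi_0\Homeo(M,\partial)$, and hence also in $\pi_0\Diff(M,\partial)$.
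\end{proof}

\begin{remark}
The $f_k$ do not survive for every $\hat M$. You and Zhang \cite[Theorem 1.4]{YZ26} show that a barbell diffeomorphism with an unknotted sphere becomes isotopic to the identity after a connected sum with $S^2\times S^2$.
\end{remark}

\section{The case $\hat M=I\times Y$}

Here $H_2(W)$ may be nonzero. However, a null-homotopy uses only a compact part of $W$, and we will embed that part in a rational homology ball. This requires an elementary fact about $3$--manifolds.

\begin{Lemma}\label{lem_3mfd}
Let $K$ be a compact connected codimension-zero submanifold of a simply connected $3$--manifold $W_0$, and let $D\subset\partial K$ be a disk. Then $K$ embeds in a compact connected orientable $3$--manifold $K^+$ with $H_1(K^+)=H_2(K^+)=0$ and $D\subset\partial K^+$.
\end{Lemma}

\begin{proof}
The collapse map $K\to K/\partial K$ extends over $W_0$. So $H_1(K)\to H_1(K,\partial K)$ is zero, and $H_1(\partial K)\to H_1(K)$ is onto. By duality, the kernel $\Lambda$ of the latter map satisfies $\Lambda=\Lambda^\perp$ for the intersection form of $\partial K$.

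If $H_1(K)\neq0$, choose a simple closed curve $\kappa\subset\partial K\setminus D$ whose class is not in $\Lambda$, and attach a $2$--handle along it. This lowers $\dim H_1(K)$ by one. The hyperplane $\kappa^\perp$ does not contain $\Lambda$, so it maps onto $H_1(K)$. Its elements are represented by cycles in $\partial K\setminus\kappa$, so $H_1$ of the new boundary maps onto $H_1$ of the new manifold. We can therefore repeat this step until $H_1=0$.

At that point $\Lambda=\Lambda^\perp$ is the whole first homology of the boundary, so the boundary is a union of spheres. Fill in all of them except the one containing $D$. The result $K^+$ has $H_1(K^+)=0$ and $H_2(K^+)\cong H^1(K^+,\partial K^+)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_product}]
Identify $X$ with $I\times S^1\times D^2$, and $M$ with $I\times((S^1\times D^2)\natural Y)$. The manifold $W$ of Section \ref{sec_proof} is then $I\times W_0$ for a simply connected $3$--manifold $W_0$. It is attached to $\widetilde X$ along $I\times D$, for a disk $D\subset\partial W_0$.

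Suppose that $\prod_kf_k^{n_k}$ is trivial in $\pi_0\Homeo(M,\partial)$. By Lemmas \ref{lem_hom} and \ref{lem_trivial}, the class $\sum_kn_k\cS(f_k)\in\pi_2E(\widetilde X)$ vanishes in $\pi_2E(U_W)$. The loops in a null-homotopy sweep out a compact subset of $U_W$. So the class already vanishes in $\pi_2E(U_{I\times K})$, for some compact connected codimension-zero submanifold $K\subset W_0$ containing $D$.

Lemma \ref{lem_3mfd} gives an embedding $U_{I\times K}\subset U_{I\times K^+}$ that commutes with $t$ and is the identity on $\widetilde X$. Hence the class vanishes in $\pi_2E(U_{I\times K^+})$. Proposition \ref{prop_main} applies to $I\times K^+$, and it shows that every $n_k$ is zero.
\end{proof}

\end{document}
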